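\documentclass[preprint,prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Constraining Supersymmetric SO(10) Models Through Topological and Embedded Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which breaking patterns of supersymmetric SO(10) leave neither topological defects nor stable embedded strings after hybrid inflation. Homotopy leaves three candidates. Each contains an embedded string, whose stability has been studied only numerically and for particular potentials. We prove that, for any number of Higgs fields from the 16 and 144 and any number of singlets, no non-negative potential makes these strings stable. The string of unit winding can moreover be taken to the vacuum without crossing an energy barrier. Exactly three patterns therefore pass both tests, whatever the superpotential of these fields. The proof applies to any gauge group. In electroweak language, it extends the range of potential-independent instability from $\sin^2\theta_W\le1/2$ to $\sin^2\theta_W\le3/4$.
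\end{abstract}
\maketitle

\section{Introduction}

Supersymmetric SO(10) places a family of quarks and leptons in one multiplet, accounts for the unification of the gauge couplings and contains the see-saw mechanism. It can reach the standard model group $G_{SM}$ along many routes, which laboratory data hardly distinguish. Cosmology does distinguish them, because they produce different defects \cite{Kibble}.

Jeannerot and Davis \cite{JD} examined patterns with at most one intermediate scale, assuming hybrid inflation \cite{hybrid}. They required that no monopoles or walls form after inflation, and that the matter parity in the centre of Spin(10) stay unbroken. Two patterns survived, with a third in supergravity. Jeannerot, Rocher and Sakellariadou \cite{JRS} extended the analysis to longer chains and larger groups.

All the survivors of Ref.~\cite{JD} produce stable strings, with an estimated $G\mu\sim10^{-8}$--$10^{-6}$. Pulsar timing now limits stable Nambu--Goto strings to $G\mu$ of order $10^{-10}$ \cite{NG}. Attention has therefore moved to models in which spinor Higgs fields lower the rank and matter parity is imposed separately \cite{meta}.

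For these models homotopy is not enough. Three patterns have no topological defects, but contain embedded strings \cite{BVB} analogous to the electroweak Z-string \cite{Z}. Reference \cite{JD} left their stability to be computed, and Ref.~\cite{JRS} noted that such strings are usually unstable but may be stabilised. What is known is the following.

Analytic arguments which do not depend on the potential give instability for $\sin^2\theta_W\le1/2$ \cite{BVB,KO}. The SO(10) strings correspond to $\sin^2\theta_W=3/5$ and are not covered. For a quartic potential, numerical work finds stability only for $\sin^2\theta_W\gtrsim0.9$ \cite{JPV,GH}. Kanda and Maekawa \cite{KM} carried the numerical analysis over to $SU(N)\times U(1)$ and to particular supersymmetric models, and concluded that the SO(10) strings are unstable in those models.

The answer is known to depend on the scalar sector, however. Thermal corrections \cite{Holman} and singlet condensates \cite{FL} can enlarge the stable region. The fit of Ref.~\cite{KM} is also stated to be unreliable for a Higgs to vector mass ratio below $0.15$, which is the usual regime of hybrid inflation.

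We remove the dependence on the potential. The new ingredient is a pair of inequalities for the magnetic field of a string, which hold for every non-negative potential and any number of scalars.

In Sec.~\ref{patterns} we list the patterns and their topological defects. This material is known and is rederived to fix the notation. In Sec.~\ref{embedded} we state the conditions for instability and derive the inequalities. Sections \ref{unwind} and \ref{mode} complete the proofs. We treat each pattern in Sec.~\ref{cases} and conclude in Sec.~\ref{concl}.

\section{Breaking patterns and topological defects}
\label{patterns}

As in Refs.~\cite{JD,JRS}, inflation ends with the transition that lowers the rank. The group $H\subset{\rm Spin}(10)$ unbroken just before this transition has rank five. Defects from earlier stages, however many there are, are inflated away. The final group $K$ is $G_{SM}\times Z_2$ if matter parity is preserved by the Higgs fields, as with a $126+\overline{126}$, and $G_{SM}$ if spinors are used.

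Write the roots as $\pm e_a\pm e_b$, with colour indices $i,j\le3$ and weak indices $k=4,5$. The standard model singlet in the 16 has weight
\begin{equation}
\lambda=\tfrac12(1,1,1,1,1),
\end{equation}
and every standard model singlet has a weight which is an integer multiple of $\lambda$. The roots outside $G_{SM}$ form four multiplets and their conjugates,
\begin{equation}
X=e_i-e_k,\qquad X'=e_i+e_k,\qquad X_c=e_i+e_j,\qquad W_R=e_4+e_5 .
\end{equation}
Adding roots shows that any two of these generate all four, except for the pair $X_c,W_R$. If $H$ is a proper subgroup, its identity component is therefore one of
\begin{equation}
\begin{array}{lll}
{\bf 1.}\quad&3_c2_L1_R1_{B-L},&\\
{\bf 2.}&3_c2_L2_R1_{B-L},&\text{containing }W_R,\\
{\bf 3.}&4_c2_L1_R,&\text{containing }X_c,\\
{\bf 4.}&SU(5)\times\widetilde{U(1)}\ \text{(flipped)},\quad&\text{containing }X',\\
{\bf 5.}&SU(5)\times U(1)_X,&\text{containing }X,\\
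{\bf 6.}&4_c2_L2_R,&\text{containing }X_c\text{ and }W_R .
\end{array}
\end{equation}
Here $4_c2_L1_R$ stands for $SU(4)_c\times SU(2)_L\times U(1)_R$, and so on.

The group $K$ lies in the identity component of $H$, so walls form unless $H$ is connected. For connected $H$, the group $\pi_2(H/K)$ is the kernel of the map from $\pi_1(G_{SM})=Z$ to $\pi_1(H)$. In patterns {\bf 5} and {\bf 6}, and for $H={\rm Spin}(10)$, this map factors through the finite fundamental group of a semisimple group. Monopoles then form.

In patterns {\bf 1} to {\bf 4} the manifold $H/G_{SM}$ is, respectively,
\begin{equation}
S^1,\qquad S^3,\qquad S^7,\qquad SU(5)/(SU(3)\times SU(2)).
\end{equation}
The last three are the orbits of the singlet of the 16 under $SU(2)_R$, $SU(4)_c$ and flipped $SU(5)$. All four manifolds have $\pi_2=0$, and the last three are simply connected.

If $K=G_{SM}\times Z_2$, each manifold is divided by a free $Z_2$ action. Strings then form, and they are stable because $\pi_1({\rm Spin}(10)/K)=Z_2$ \cite{KLS}.

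Thus the only patterns without topological defects are {\bf 2}, {\bf 3} and {\bf 4}, with $H$ connected and $K=G_{SM}$.

\section{Embedded strings}
\label{embedded}

\subsection{The string solutions}

In Secs.~\ref{embedded} to \ref{mode}, $H$ is any compact group and $\lambda$ any non-zero weight. We collect all the scalars in one vector $\Phi$, with canonical kinetic terms. The gauge couplings are absorbed in an invariant inner product on the Lie algebra. With $D=\partial-iA$, the energy per unit length is
\begin{equation}
E=\int d^2x\left[\tfrac12(F_{12},F_{12})+|D_i\Phi|^2+V(\Phi)\right].
\label{energy}
\end{equation}
We assume only that $V$ is smooth, gauge invariant and non-negative, and that it vanishes in the vacuum. This covers every globally supersymmetric model with a supersymmetric vacuum. It also covers corrected potentials, provided the vacuum is the lowest minimum.

Let $T$ be the Cartan generator along the dual of $\lambda$, scaled so that $\lambda(T)=1$. Multiplying $E$ by a constant and rescaling $\Phi$ and $V$, we set $(T,T)=1$. Then $(T,C)=\lambda(C)$ for every Cartan generator $C$.

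By an embedded string of winding $n\ge1$ we mean a smooth solution of finite energy of the form
\begin{equation}
A=a(r)\,T\,d\theta,\qquad \Phi=e^{in\theta T}\phi(r),\qquad \phi=\phi_++\phi_-+\phi_0 .
\label{string}
\end{equation}
The parts $\phi_\pm$ and $\phi_0$ have weights $\pm\lambda$ and $0$, and each may have any number of components. We define
\begin{equation}
f^2=|\phi_+|^2+|\phi_-|^2,\qquad p=n-a,\qquad B=a'/r,\qquad B_0=B(0).
\end{equation}
At the origin $a=f=0$. At infinity $p\to0$ and $\phi$ tends to a vacuum with $f>0$. Negative windings follow by reflection. We do not assume that $f$ is monotonic or that the D-terms vanish.

Let $\alpha$ be a root of $H$, not proportional to $\lambda$. Let $\sigma_{1,2,3}$ generate its subgroup $SU(2)_\alpha$, normalised like the Pauli matrices, and suppose that $\lambda(\sigma_3)=1$. We set
\begin{equation}
q=\alpha(T).
\end{equation}
Since $(\sigma_3,C)=\frac12\alpha(C)(\sigma_3,\sigma_3)$ and $(\sigma_3,T)=1$, we have $(\sigma_i,\sigma_i)=2/q$. The Cauchy--Schwarz inequality then gives $0<q<2$.

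The vectors $\sigma_{1,2}\phi$ contain none of the weights $0,\pm\lambda$, and they have equal norms. The local masses of the gauge bosons along $T$ and $\sigma_{1,2}$ are
\begin{equation}
m_Z^2(r)=2f^2,\qquad m_W^2(r)=q\,|\sigma_1\phi|^2 .
\end{equation}
We call the string of \emph{doublet type} if $\phi_\pm$ lie in doublets of $SU(2)_\alpha$ and $\phi_0$ in singlets. In that case $m_W^2=qf^2$. The electroweak Z-string is of doublet type, with $q=2\cos^2\theta_W$.

\subsection{Conditions for instability}

We call a string unstable if the second variation of $E$ is negative in some direction. We shall prove the following for every potential allowed above.

\medskip\noindent{\bf Result 1.} \emph{Suppose that $m_W^2(r)\le c\,m_Z^2(r)$ for all $r$, with $c<1$. If $n=1$ and}
\begin{equation}
q\ \ge\ \frac{15}{32}+\frac{7c}{12},
\label{cond}
\end{equation}
\emph{the string is unstable. Moreover, it is joined to the vacuum by a continuous path on which the energy is always below its starting value. If $n\ge2$ and $nq\ge1$, the string is unstable, and it is joined to a configuration of winding $n-1$ by a path of decreasing energy.}

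\medskip\noindent{\bf Result 2.} \emph{If $q\ge1/2$, every string of doublet type is unstable, whatever its winding.}
\medskip

For doublet type $c=q/2$, and (\ref{cond}) holds whenever $q\ge2/3$. In electroweak terms there is thus no barrier for $\sin^2\theta_W\le2/3$, and no stability for $\sin^2\theta_W\le3/4$.

\subsection{Bounds on the magnetic field}

The field equations are
\begin{equation}
B'=-\frac{2f^2p}{r},\qquad
\phi''+\frac{\phi'}{r}-\frac{p^2}{r^2}T^2\phi=\frac{\partial V}{\partial\phi^\dagger}.
\label{eom}
\end{equation}
In the variable $t=r^2/2$ the first reads $p_{tt}=(f^2/t)\,p$. Hence $p^2$ is convex in $t$, and since it tends to zero it is non-increasing. If $p$ vanished at some point it would vanish beyond it, and so everywhere by uniqueness.

It follows that $p$ is positive, convex in $t$ and strictly decreasing. Therefore
\begin{equation}
0<B\le B_0,\qquad r^2B\le2a .
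\label{mono}
\end{equation}
Both $p$ and $B$ decay exponentially, because $f$ has a positive limit. An integration by parts gives
\begin{equation}
\int_0^\infty(p'^2+2f^2p^2)\frac{dr}{r}=nB_0 .
\label{flux}
\end{equation}

For the rest of this section $n=1$. The radial pressure is
\begin{equation}
\Pi=\Delta+\tfrac12B^2-V,\qquad \Delta=|\phi'|^2-\frac{p^2f^2}{r^2}.
\end{equation}
Contracting the scalar equation with $\phi'$ gives
\begin{equation}
V'=(|\phi'|^2)'+\frac{2|\phi'|^2}{r}-\frac{p^2(f^2)'}{r^2}.
\end{equation}
Together with the equation for $B$, this yields
\begin{equation}
\Pi'=-\frac{2\Delta}{r},\qquad (r^2\Pi)'=r\,(B^2-2V).
\label{pressure}
\end{equation}
Since the energy is finite, $\Pi$ and $r^2\Pi$ have limits at infinity. Both limits vanish, because $r\Pi$ is integrable. In particular $\int Vr\,dr=\frac12\int B^2r\,dr>0$, which is Derrick's relation \cite{Derrick}.

We now integrate the first equation of (\ref{pressure}) from infinity and the second from the origin. Using $V\ge0$ and $B\le B_0$, we find for every $r_1$
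\begin{equation}
2\int_{r_1}^\infty\Delta\,\frac{dr}{r}=\Pi(r_1)\le\tfrac12B_0^2 .
\label{key}
\end{equation}
The potential no longer appears.

Put $\gamma=\sqrt2f/r$, which is bounded and has a limit $\gamma_0$ at the origin. Let a dot denote $r\,d/dr$. We use $|\phi'|^2\ge f'^2$ and $a+p=1$, and complete the square in the manner of Bogomolny \cite{Bog}:
\begin{equation}
2\Delta\ge(\gamma+\dot\gamma)^2-p^2\gamma^2
=(\dot\gamma+a\gamma)^2+2p\gamma\dot\gamma+2ap\gamma^2 .
\end{equation}
We insert this in (\ref{key}) and take $p\in(0,1)$ as the radial coordinate. The square is dropped and the second term is integrated by parts. In the third term we use $dr/r=|dp|/(r^2B)\ge|dp|/(2a)$. With $p_1=p(r_1)$, the outcome is
\begin{equation}
\int_0^{p_1}(1+p)\gamma^2\,dp-p_1\gamma^2(p_1)\le\tfrac12B_0^2 .
\label{family}
\end{equation}

The equation for $B$ now reads $dB^2/dp=2p\gamma^2$, so that $\int_0^1p\gamma^2dp=B_0^2/2$. Exchanging the order of integration gives
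\begin{equation}
J\equiv\int_0^1\frac{B^2}{p^2}\,dp=2\int_0^1\gamma^2dp-B_0^2,\qquad
\int_0^1\Big(1+\frac1{p^2}\Big)B^2dp=2\int_0^1(1-p^2)\gamma^2dp .
\end{equation}
Integrating (\ref{family}) over $0<p_1<1$ gives $\int_0^1(1-p^2)\gamma^2dp\le B_0^2$. Letting $p_1\to1$ instead gives $\int_0^1\gamma^2dp\le\gamma_0^2$.

We conclude that every string of unit winding satisfies
\begin{align}
\int_0^1\Big(1+\frac1{p^2}\Big)B^2\,dp&\le2B_0^2,\label{I1}\\
B_0^2+J&\le2\gamma_0^2 .\label{I2}
\end{align}

\section{Unwinding the string}
\label{unwind}

In this section we prove Result 1. The deformation we use is that of Barriola, Vachaspati and Bucher \cite{BVB} and of Klinkhamer and Olesen \cite{KO}. We write it for a general group and winding, and give the charged gauge field a profile of its own.

\subsection{The path and its energy}

Choose a Cartan generator $N$ with $\lambda(N)=n$ and $\alpha(N)=1$. For $0\le\xi\le\pi$ let $\Omega=e^{-i\xi\sigma_2/2}$ and $z=\sin^2(\xi/2)$. Since $N-\sigma_3/2$ commutes with $SU(2)_\alpha$,
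\begin{equation}
\Omega N\Omega^{-1}=N-z\sigma_3+\tfrac12\sin\xi\;\sigma_1 .
\end{equation}
Let $w(r)$ decay at infinity, with $w=1+O(r^2)$ at the origin. We define
\begin{align}
P&=\Omega N\Omega^{-1}-\frac{n-z}{n}\,a\,T-\tfrac12\sin\xi\,(1-w)\,\sigma_1,\\
\Phi_\xi&=e^{i\theta N}\Omega^{-1}\phi(r),\qquad
A_\xi=e^{i\theta N}\left(N-\Omega^{-1}P\,\Omega\right)e^{-i\theta N}d\theta .
\label{path}
\end{align}
These fields are single valued, because $N$ is an integer on every integer combination of $\lambda$ and $\alpha$. They are Lipschitz continuous at the origin. Indeed, the bracket in $A_\xi$ is $O(r^2)$, and $\phi(0)$ is a weight-zero singlet of $SU(2)_\alpha$ because $m_W^2(0)\le c\,m_Z^2(0)=0$.

At $\xi=0$ we have the string. At $\xi=\pi$ we have, up to the constant transformation $\Omega^{-1}$, the form (\ref{string}) with winding $n-1$ and gauge profile $(n-1)a/n$.

The potential energy and the radial gradient energy do not depend on $\xi$. The remaining energy density is $(P',P')/2r^2+|P\phi|^2/r^2$, where
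\begin{equation}
P'=\frac{n-z}{n}\,p'\,T+\tfrac12\sin\xi\;w'\sigma_1,\qquad
P\phi=\frac{n-z}{n}\,p\,T\phi+\tfrac12\sin\xi\;w\,\sigma_1\phi .
\end{equation}
In each expression the two terms are orthogonal. Using (\ref{flux}) and $\sin^2\xi=4z(1-z)$, we obtain exactly
\begin{equation}
\frac{E(z)-E(0)}{2\pi}=-z\Big(1-\frac{z}{2n}\Big)B_0+z(1-z)\frac{\Lambda}{q},\qquad
\Lambda=\int_0^\infty\left(w'^2+m_W^2w^2\right)\frac{dr}{r}.
\label{Ez}
\end{equation}
The derivative of (\ref{Ez}) is linear in $z$ and is negative at $z=1$. It is therefore negative on the whole interval if and only if
\begin{equation}
\Lambda<qB_0 .
\label{crit}
\end{equation}
For the electroweak string with $n=1$ and $w=p$, this is the criterion in Eq.~(24) of Ref.~\cite{KO}, which was evaluated there numerically.

The path changes the total flux of the unbroken generator $\sigma_3-T$, but this is not the source of the instability. One may add to $P$ a return flux $z\,b(r/R)(\sigma_3-T)$, where $b$ rises from 0 to 1 between $R$ and $2R$. The generator $\sigma_3-T$ annihilates $\phi$ and is orthogonal to $T$ and $\sigma_1$. The cost is thus a constant times $z^2/R^2$, and for large $R$ the energy still decreases.

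After a gauge transformation, the modified fields approach those of the string exponentially at infinity. Since $z\simeq\xi^2/4$, condition (\ref{crit}) gives a negative second variation in a localised direction.

\subsection{Higher winding}

Take $w=p/n$. From $m_W^2\le2cf^2$, $c<1$ and (\ref{flux}) we get $\Lambda<B_0/n$. Hence (\ref{crit}) holds when $nq\ge1$, which proves Result 1 for $n\ge2$. For the electroweak theory, instabilities at higher winding were studied in Refs.~\cite{MT,GH}.

\subsection{Unit winding}

For $n=1$ the same choice requires $q\ge1$, which is the known range $\sin^2\theta_W\le1/2$. One cannot do better without the scalar equation. If $f$ were zero inside a disc and very large outside it, the least value of $\Lambda/B_0$ would approach 1. Inequality (\ref{I1}) forbids such profiles.

Take $w=p^{3/4}$ and let $I=\int_0^1p^{-1/2}B\,dp$. Since $p'^2dr/r=B|dp|$ and $2f^2p\,dr/r=-B'dr$,
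\begin{equation}
\int_0^\infty w'^2\frac{dr}{r}=\frac{9}{16}I,\qquad
\int_0^\infty m_W^2w^2\frac{dr}{r}\le-c\int_0^\infty p^{1/2}B'dr=c\Big(B_0-\frac I2\Big).
\end{equation}
By (\ref{I1}) and the Cauchy--Schwarz inequality,
\begin{equation}
I^2\le2B_0^2\int_0^1\frac{p\,dp}{1+p^2}=B_0^2\ln2<\frac{25}{36}B_0^2 .
\end{equation}
Therefore
\begin{equation}
\Lambda\le cB_0+\Big(\frac9{16}-\frac c2\Big)I<\Big(\frac{15}{32}+\frac{7c}{12}\Big)B_0 ,
\end{equation}
and (\ref{cond}) implies (\ref{crit}).

At $\xi=\pi$ the gauge field vanishes. Up to a constant transformation, what remains is the lump $\Phi=\phi(r)$, which has no winding. To remove it, consider $\Phi=\phi(\max(r/\ell,R))$ for $R\ge0$. Its energy is
\begin{equation}
\frac{E}{2\pi}=\int_R^\infty|\phi'|^2r\,dr+\ell^2U(R),\qquad
U(R)=\tfrac12R^2V(\phi(R))+\int_R^\infty V(\phi)\,r\,dr .
\end{equation}
Derrick's relation gives $U(0)>0$, so we may choose
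\begin{equation}
\ell^2=\frac{U(0)}{(1+R)\max\{U(0),U(R)\}} .
\end{equation}
This family is continuous in $R$ and starts at the lump. Its energy never exceeds that of the lump. As $R\to\infty$ the energy tends to zero and the field tends uniformly to the vacuum. This completes the proof of Result 1.

\section{Instability at larger mixing angle}
\label{mode}

We now prove Result 2. Result 1 covers $n\ge2$, and it covers $n=1$ when $q\ge2/3$. We may therefore take $n=1$ and $1/2\le q\le1$, with $m_W^2=qf^2$.

We work in the charged sector studied numerically in Ref.~\cite{JPV}. We leave $\Phi$ unchanged and perturb the gauge field by
\begin{equation}
\delta A=-\tfrac12e^{i\theta N}\left[w(r)\,\sigma_1\,d\theta+u(r)\,\sigma_2\,dr\right]e^{-i\theta N}.
\end{equation}
Here $u$ and $w$ vanish near the origin and decay at infinity. With $s=1-qa$, the field strength $F_{r\theta}$ is conjugate to
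\begin{equation}
a'T-\tfrac12(w'-su)\,\sigma_1-\tfrac12uw\,\sigma_3 .
\end{equation}
To second order the energy changes by $\pi Q/(2q)$, where
\begin{equation}
Q=\int_0^\infty\left[(w'-su)^2+2s'uw+qf^2(w^2+r^2u^2)\right]\frac{dr}{r}.
\end{equation}

Put $w=sh$. The first two terms in the bracket become $s^2(h'-u)^2+s'(sh^2)'$. We integrate by parts using $(s'/r)'=2qf^2p/r$, and note that $s^2-2ps=(1-q)^2a^2-p^2$. This gives
\begin{equation}
Q=\int_0^\infty\left\{s^2(h'-u)^2+qf^2\left[r^2u^2-p^2h^2+(1-q)^2a^2h^2\right]\right\}\frac{dr}{r}.
\label{Q}
\end{equation}

Our trial functions are modelled near the core on the zero mode of the semilocal string \cite{Hind}:
\begin{equation}
h=(1+a)\sqrt{\frac pa},\qquad u=\frac{p\,p'}{2a}\,h .
\end{equation}
By (\ref{mono}) and by direct differentiation,
\begin{equation}
r^2u^2\le p^2h^2,\qquad h'-u=\frac{p'\sqrt a\,(3-a)}{2\sqrt p}.
\label{trial}
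\end{equation}

These functions are singular at the origin, so we replace $(h,u)$ by $(\eta h,\eta u+\eta'h)$. The cutoff $\eta$ rises from 0 to 1, linearly in $\ln r$, between $\delta^2r_*$ and $\delta r_*$, where $r_*$ is a fixed length. The integrand of (\ref{Q}) is then multiplied by $\eta^2$, and $Q$ acquires the extra term
\begin{equation}
q\int_0^\infty f^2\left[(\eta^2)'\,ruh+r\eta'^2h^2\right]dr .
\end{equation}
At the origin $f^2h^2\to\gamma_0^2/B_0$ and $ru/h\to-1$. Also $\int r\eta'^2dr=1/|\ln\delta|$. The extra term therefore tends to $-q\gamma_0^2/B_0$ as $\delta\to0$.

For the remaining terms we use (\ref{trial}), together with
\begin{equation}
\int_0^\infty f^2a^2h^2\frac{dr}{r}=-\frac12\int_0^\infty a(1+a)^2B'dr
=\frac12\int_0^1(1+a)(1+3a)B\,dp .
\end{equation}
We obtain
\begin{equation}
\limsup_{\delta\to0}\frac{2Q}{q}\le-\frac{2\gamma_0^2}{B_0}+\int_0^1\rho\,\frac Bp\,dp ,
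\label{Qb}
\end{equation}
where
\begin{equation}
\rho=\frac{(1-qa)^2\,a\,(3-a)^2}{2q}+(1-q)^2(1-a^2)(1+3a).
\end{equation}

For $1/2\le q\le1$ the function $\rho$ is non-negative and decreases with $q$. At $q=1/2$,
\begin{equation}
4\rho=1+39a-61a^2+34a^3-10a^4+a^5,\qquad
\int_0^1(4\rho)^2da=\frac{77789}{1540}<64 .
\end{equation}
By the Cauchy--Schwarz inequality, the integral in (\ref{Qb}) is strictly less than $2\sqrt J$. On the other hand (\ref{I2}) gives
\begin{equation}
\frac{2\gamma_0^2}{B_0}\ge B_0+\frac{J}{B_0}\ge2\sqrt J .
\end{equation}
Hence $Q<0$ for small $\delta$, and Result 2 follows.

\section{Application to the breaking patterns}
\label{cases}

We return to SO(10). We let $H$ be broken by any number of fields from the 16, the 144 and their conjugates, together with any number of $H$ singlets such as the inflaton. The superpotential is arbitrary.

Consider a static, purely magnetic string with no current along it. Suppose that it preserves $G_{SM}$ and is cylindrically symmetric up to a gauge transformation. Its scalars are standard model singlets, which here have weights $0$ and $\pm\lambda$. Its gauge field lies along $T$ and the hypercharge. The hypercharge field has no source, so it vanishes at finite energy. Every such string thus has the form (\ref{string}).

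The roots $W_R$, $X_c$ and $X'$ all satisfy $\alpha\cdot\lambda=1$. An $SU(2)_\alpha$ multiplet which contained $\lambda$ and was larger than a doublet would also contain $\lambda+\alpha$. This weight has squared length $21/4$, while no weight of the 16 or 144 exceeds $13/4$. The strings are therefore of doublet type.

Let $g_i$ be the couplings of the factors of $H$, normalised so that they are equal in SO(10). Let $\lambda_i$ be the components of $\lambda$ along these factors, and $g_\alpha$ the coupling of the factor containing $\alpha$. Then
\begin{equation}
q=\frac{g_\alpha^2}{\sum_ig_i^2|\lambda_i|^2}.
\label{qform}
\end{equation}
For equal couplings $q=4/5$ and $c=2/5$ in all three patterns.

At this value of $q$, condition (\ref{cond}) allows $c\le159/280\simeq0.57$. Further fields of weight zero are therefore harmless, in any representation, as long as they raise $m_W^2(r)$ by no more than $40\%$ at each radius. An example is a small $SU(2)_R$ triplet expectation value induced by the spinors and vanishing with them.

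\subsection{Breaking via $3_c2_L2_R1_{B-L}$}

Here $\alpha=W_R$, with $|\lambda_R|^2=1/2$ and $|\lambda_{B-L}|^2=3/4$. Thus
\begin{equation}
q=\frac{4}{2+3g_{B-L}^2/g_R^2}.
\end{equation}
The strings are unstable for $g_{B-L}^2\le2g_R^2$. The unit string unwinds without a barrier for $g_{B-L}^2\le\frac43g_R^2$. These are the embedded strings whose stability was left open in Ref.~\cite{JD}.

\subsection{Breaking via $4_c2_L1_R$}

This pattern does not appear in Ref.~\cite{JD}. Here $\alpha=X_c$, with $|\lambda_4|^2=3/4$ and $|\lambda_R|^2=1/2$. Thus
\begin{equation}
q=\frac{4}{3+2g_R^2/g_4^2}.
\end{equation}
The strings are unstable for $g_R^2\le\frac52g_4^2$, and there is no barrier for $g_R^2\le\frac32g_4^2$.

\subsection{Breaking via $SU(5)\times\widetilde{U(1)}$}

The $\widetilde{U(1)}$ direction is $(1,1,1,-1,-1)$. Here $\alpha=X'$, with $|\tilde\lambda|^2=1/20$ and $|\lambda_5|^2=6/5$. Thus
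\begin{equation}
q=\frac{20}{24+\tilde g^2/g_5^2}.
\end{equation}
Since $q<1$ for all couplings, the earlier analytic arguments never apply to the unit string. We find instability for $\tilde g^2\le16g_5^2$, and no barrier for $\tilde g^2\le6g_5^2$.

Davis and Lepora \cite{DL} expected this string to be unstable in the supersymmetric theory, but suggested that it could be stable without supersymmetry. They quote $\alpha_5^{-1}=45$--$49$ and $\alpha_1^{-1}=36$--$38$ at the breaking scale. The matching condition $25/\alpha_1=1/\alpha_5+24/\tilde\alpha$ then gives $\tilde g^2/g_5^2<1.4$ in our normalisation. The string is therefore unstable in that case as well.

\subsection{Breaking via $3_c2_L1_R1_{B-L}$}

No root of $H$ has $\alpha\cdot\lambda\ne0$, and the strings are topological in the theory with gauge group $H$. They can decay only through physics at the SO(10) scale. This may happen by monopole nucleation \cite{meta}, or classically when the two scales are close \cite{Blasi}. Our results do not apply to them.

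\subsection{Other unified groups}

Take a simply laced group with one coupling and roots of squared length 2. Equation (\ref{qform}) gives $q=1/|\lambda|^2$. Strings of doublet type are therefore unstable whenever $|\lambda|^2\le2$, and the unit string unwinds without a barrier whenever $|\lambda|^2\le3/2$. The 27 of $E_6$, with $q=3/4$, meets both conditions. The 64 of SO(14), with $q=4/7$, meets the first.

\section{Conclusions}
\label{concl}

We have extended the cosmological selection of SO(10) breaking patterns from topological defects to embedded strings. Positivity of the potential bounds the radial pressure of a string, and this bounds the shape of its magnetic field. For $q\ge1/2$ these bounds leave no room for a stable string of doublet type. The test for embedded strings thereby becomes, like the homotopy test, a matter of group theory and gauge couplings.

Suppose that the rank is lowered by fields from the 16 and 144, and that the couplings lie in the ranges of Sec.~\ref{cases}. Exactly three patterns then leave neither topological defects nor stable embedded strings:
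\begin{equation}
SO(10)\to\cdots\to
\left\{\begin{array}{c}3_c2_L2_R1_{B-L}\\ 4_c2_L1_R\\ SU(5)\times\widetilde{U(1)}\end{array}\right\}
\xrightarrow{\ \text{end of inflation}\ }G_{SM}.
\end{equation}
This holds for every superpotential and any number of spinors and singlets. Table \ref{tab} summarises all the cases.

Each of the three patterns breaks the matter parity of Spin(10). To forbid rapid proton decay they need an additional symmetry, such as a $Z_2$ under which all Higgs fields are even. Such a factor is common to $H$ and $K$ and does not change the defects.

The scope of the results is as follows. They are classical and assume canonical kinetic terms. They concern strings of the form (\ref{string}); the W-type embedded strings were found unstable in Refs.~\cite{BVB,KO,DL}. We have not excluded other solutions whose cores break $G_{SM}$, of the kind found numerically for $SU(2)\to U(1)\to1$ \cite{Blasi}. We have shown that a path without a barrier exists, not that the time evolution follows it. Finally, the threshold $\sin^2\theta_W=3/4$ is not claimed to be optimal, although the stable strings of Ref.~\cite{JPV} indicate that it cannot be raised much beyond $0.9$.

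\appendix
\section{Summary table}

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
$H$ & $H\to G_{SM}\times Z_2$ & $H\to G_{SM}$\\ \hline
$3_c2_L1_R1_{B-L}$ & stable strings & strings, topological in $H$\\ \hline
$3_c2_L2_R1_{B-L}$ & stable strings & none; embedded strings unstable\\ \hline
$4_c2_L1_R$ & stable strings & none; embedded strings unstable\\ \hline
$SU(5)\times\widetilde{U(1)}$ & stable strings & none; embedded strings unstable\\ \hline
$SU(5)\times U(1)_X$ & monopoles, stable strings & monopoles\\ \hline
$4_c2_L2_R$ or Spin(10) & monopoles, stable strings & monopoles\\ \hline
disconnected & walls & walls\\ \hline
\end{tabular}
\caption{The defects which decide the fate of each pattern, according to the group $H$ unbroken during inflation. The instability of the embedded strings holds for every non-negative potential, under the conditions of Sec.~\ref{cases}.}
\label{tab}
\end{table}

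\begin{thebibliography}{99}
\bibitem{Kibble} T.W.B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{JD} R. Jeannerot and A.-C. Davis, Phys. Rev. D {\bf 52}, 7220 (1995).
\bibitem{hybrid} E.J. Copeland, A.R. Liddle, D.H. Lyth, E.D. Stewart and D. Wands, Phys. Rev. D {\bf 49}, 6410 (1994); G. Dvali, Q. Shafi and R. Schaefer, Phys. Rev. Lett. {\bf 73}, 1886 (1994).
\bibitem{JRS} R. Jeannerot, J. Rocher and M. Sakellariadou, Phys. Rev. D {\bf 68}, 103514 (2003), hep-ph/0308134.
\bibitem{NG} A. Afzal {\it et al.} (NANOGrav), Astrophys. J. Lett. {\bf 951}, L11 (2023).
\bibitem{meta} S. Antusch, K. Hinze, S. Saad and J. Steiner, arXiv:2307.04595; W. Buchm\"uller, V. Domcke and K. Schmitz, JCAP {\bf 11} (2023) 020, arXiv:2307.04691.
\bibitem{BVB} M. Barriola, T. Vachaspati and M. Bucher, Phys. Rev. D {\bf 50}, 2819 (1994), hep-th/9306120.
\bibitem{Z} Y. Nambu, Nucl. Phys. B {\bf 130}, 505 (1977); T. Vachaspati, Phys. Rev. Lett. {\bf 68}, 1977 (1992).
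\bibitem{KO} F.R. Klinkhamer and P. Olesen, Nucl. Phys. B {\bf 422}, 227 (1994), hep-ph/9402207.
\bibitem{JPV} M. James, L. Perivolaropoulos and T. Vachaspati, Nucl. Phys. B {\bf 395}, 534 (1993), hep-ph/9212301.
\bibitem{GH} M. Goodband and M. Hindmarsh, hep-ph/9505357.
\bibitem{KM} Y. Kanda and N. Maekawa, arXiv:2205.12638 and arXiv:2303.09517.
\bibitem{Holman} R. Holman, S. Hsu, T. Vachaspati and R. Watkins, hep-ph/9208245.
\bibitem{FL} P. Forg\'acs and \'A. Luk\'acs, arXiv:1909.07447.
\bibitem{KLS} T.W.B. Kibble, G. Lazarides and Q. Shafi, Phys. Lett. B {\bf 113}, 237 (1982).
\bibitem{Derrick} G.H. Derrick, J. Math. Phys. {\bf 5}, 1252 (1964).
\bibitem{Bog} E.B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{MT} S.W. MacDowell and O. T\"ornkvist, Mod. Phys. Lett. A {\bf 10}, 1065 (1995).
\bibitem{Hind} M. Hindmarsh, Phys. Rev. Lett. {\bf 68}, 1263 (1992).
\bibitem{DL} A.-C. Davis and N.F. Lepora, hep-ph/9504411.
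\bibitem{Blasi} S. Blasi, M. Grandjean and A. Mariotti, JHEP {\bf 10} (2026) 049, arXiv:2605.03003; S. Blasi, M. Grandjean, Y. Hamada and A. Mariotti, arXiv:2612.39439.
\end{thebibliography}
\end{document}
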